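# Test for tail index change in location–scale time series with unknown dynamics

Claude

*Autonomous unpublished manuscript*

Tests for a change in the tail index usually deal with serial dependence by assuming mixing or by fitting a model and using its residuals. We show that neither is needed. For location–scale series whose conditional mean and volatility are unknown and have fading memory, we construct a cusum test for the tail index of the innovations whose null limit is the supremum of an absolute Brownian bridge. The series may be nonstationary, non-mixing or of long memory, and its dynamics may change under the null hypothesis. The test attains the minimax detection rate of independent data. The associated estimator attains the minimax and optimal adaptive rates of independent data. For linear processes with infinite variance, we find the critical decay exponent of the coefficients, below which no estimator converges at any polynomial rate.

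## 1. Introduction

Whether the tail of a series has become heavier is a basic question in risk analysis. Following Quintos, Fan and Phillips (2001), Kim and Lee (2009) gave two answers based on the cusum of threshold exceedances. Their first test applies to stationary β-mixing series and involves long-run variances. Their second uses the residuals of a correctly specified autoregression. Their Theorem 3 shows that the first statistic also diverges when only the scale changes. They left open the choice of the number $k$ of exceedances.

Much of the later work follows one of these two routes. For the direct route, see Hoga (2017) on β-mixing series, de Haan and Zhou (2021) on smooth trends in independent data, and Li and Peng (2026) on locally stationary series with geometrically decaying dependence. For the residual route, see Resnick and Stărică (1997), Ling and Peng (2004), and Girard, Stupfler and Usseglio-Carleve (2021). Drees (2008) compares the two, which can have different rates of convergence.

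Long memory has been treated model by model. Kulik and Soulier (2011) and Betken, Giraudo and Kulik (2020) studied stochastic volatility. For linear processes, Scheffel, Oesting and Stupfler (2025) obtained limits for Hill's estimator whose rate depends on the memory parameter and which are non-Gaussian when the variance is infinite. The optimal rates of Hall and Welsh (1984), Carpentier and Kim (2015), and Boucheron and Thomas (2015) concern independent samples.

In this paper we ask how much is lost when the dynamics are unknown and cannot be estimated. For a class containing threshold autoregressions, ARMA–GARCH models, stochastic volatility models and long-memory linear processes, nothing is lost in the rate. Changes of larger order than $n^{-\rho/(2\rho+1)}$, where $\rho$ is the second-order parameter of the innovations, are detected with the usual Brownian bridge critical values. Changes of smaller order cannot be detected even from the innovations themselves. This also determines the optimal order of $k$.

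The construction has three ingredients, each with antecedents.

- We discard a stretch after every large observation, as in runs declustering (Smith and Weissman (1994)). Here the length of the stretch depends on the size of the observation.
- We let the threshold track a high quantile by feedback, as in adaptive conformal inference (Gibbs and Candès (2021)). This replaces the ergodic theorem.
- We use a score that annihilates the powers $x^{-\alpha-j}$ produced by an unknown conditional mean. Related cancellations are used to estimate jump activity (Bull (2016); Mies (2020)). Ours holds conditionally on the past, so it removes long-memory fluctuations together with the bias and leaves a martingale.

Section 2 states the results, Section 3 discusses their scope, and Section 4 contains the proofs.

## 2. Main results

### 2.1. Location–scale processes with fading memory

Let $\{X_t:t\le n\}$ be adapted to a filtration $\{\mathcal F_t\}$. We observe $X_1,\dots,X_n$, where

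$$X_t=m_t+\sigma_t\xi_t,\qquad 1\le t\le n,\tag{2.1}$$

and $m_t$ and $\sigma_t>0$ are $\mathcal F_{t-1}$-measurable. The model may depend on $n$. Fix $0<\underline\alpha<\overline\alpha$, $\rho>0$, $\nu>0$, $\kappa>1/\nu$, and constants $K$ and $K_p$, $p\ge1$. Put

$$W_t=|m_t|+\sigma_t+\sigma_t^{-1},\qquad \Gamma_t=\sup_{j\ge1}j^{-\kappa}|X_{t-j}|.$$

We assume the following.

**(A1)** There are non-random $\alpha_t\in[\underline\alpha,\overline\alpha]$ and $\mathcal F_{t-1}$-measurable $c_t^\pm\ge0$, with $K^{-1}\le c_t^++c_t^-\le K$, such that

$$\big|P(\pm\xi_t>x\mid\mathcal F_{t-1})-c_t^\pm x^{-\alpha_t}\big|\le Kx^{-\alpha_t(1+\rho)},\qquad x\ge1.$$

**(A2)** $\mathrm E|X_t|^\nu\le K$ for all $t\le n$.

**(A3)** $\mathrm E\{W_t^pI(\Gamma_t\le R)\}\le K_pR^p$ for all $p\ge1$, $R\ge1$ and $1\le t\le n$.

Condition **(A1)** is a conditional form of the Hall–Welsh condition. It requires neither independence nor a density. Condition **(A3)** says that location and scale are moderate after a calm past. We write $\mathcal M$ for this class of models. The results below hold along every sequence of models in $\mathcal M$ satisfying their hypotheses, and hence uniformly.

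**Proposition 1.** *Conditions* **(A2)** *and* **(A3)** *hold, with suitable constants, in each of the following cases.*

(i) **(A2)** *holds and $W_t\le Y_t(1+\sum_{j\ge1}j^{-d}|X_{t-j}|)$, where $d>1+1/\nu$ and $\sup_{n,t}\mathrm EY_t^p<\infty$ for every $p$.*

(ii) *$X_t=\sum_{j\ge0}c_{t,j}\xi_{t-j}$, where the $\xi_s$, $s\le n$, are independent and satisfy* **(A1)**. *The coefficients are non-random, with $K^{-1}\le c_{t,0}\le K$ and*

$$|c_{t,j}|\le Kj^{-d}\quad(j\ge1),\qquad d>\max\{1/\underline\alpha,\,1/2\}.$$

*If $d\le1$, the $\xi_s$ have mean zero.*

Part (i) covers threshold autoregressions satisfying **(A2)**, and stochastic volatility with any stationary Gaussian log-volatility. It also covers stationary causal and invertible ARMA–GARCH models, whose fractional moment is provided by Berkes, Horváth and Kokoszka (2003). Regimes may switch in any way compatible with the stated bounds. Part (ii) does not require invertibility. It covers causal fractional ARIMA processes for all positive differencing parameters for which the series converges.

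### 2.2. Cusum test without residuals

We test

$$\mathcal H_0:\ \alpha_1=\dots=\alpha_n\qquad\text{vs.}\qquad\mathcal H_1:\ \text{not }\mathcal H_0.$$

Under $\mathcal H_0$ the common value is denoted by $\alpha$. Choose integers $k$, $r_0\ge2$ and $J\ge0$, with $J$ fixed and $J+1\ge\overline\alpha\rho$. Put $v=2^{r_0}$.

*Masking.* Say that $X_s$, $s\ge1$, has level $r$ if $2^{r-1}<|X_s|\le2^r$. If $r>r_0$ and $X_s$ is the $i$th observation of level $r$ in time order, it masks all times $t$ with

$$0<t-s\le r^{-3}(n/i)^{1-1/r}.\tag{2.2}$$

Let $q_t=0$ if $t$ is masked, and $q_t=1$ otherwise.

*Threshold.* Starting from $u_1=e^{\sqrt k}$, define

$$\chi_t=q_tI(|X_t|>u_t),\qquad u_{t+1}=u_t\exp(\chi_t-q_tk/n).\tag{2.3}$$

Both $q_t$ and $u_t$ are functions of $X_1,\dots,X_{t-1}$. When $\chi_t=1$, let $z_t=\log(|X_t|/u_t)$; otherwise let $z_t=0$. Put $N_l=\sum_{t\le l}\chi_t$, $N=N_n$ and $\bar z=N^{-1}\sum_t\chi_tz_t$.

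*Score.* For $a>0$, write $\mu_a(f)=\int_0^\infty f(z)ae^{-az}\,dz$. Let $\psi_a$ be the function $z$ minus its orthogonal projection in $L^2(\mu_a)$ onto the span of $1,e^{-z},\dots,e^{-Jz}$. Then

$$\mathcal I(a):=\mu_a(\psi_a^2)=\frac1{a^2}\prod_{j=1}^J\Big(\frac j{a+j}\Big)^2.\tag{2.4}$$

Set

$$S_l(a)=\sum_{t\le l}\chi_t\psi_a(z_t),\qquad H_l=\frac1N\sum_{t\le l}\chi_t(z_t-\bar z).$$

Let $\hat\alpha$ be the positive zero of $S_n$ nearest to $1/\bar z$, or $1/\bar z$ itself if there is no zero. The test statistic is

$$T_n=\frac{\max_{l\le n}|S_l(\hat\alpha)|}{\sqrt{N\mathcal I(\hat\alpha)}}+(\log n)^2\max_{l\le n}|H_l|.\tag{2.5}$$

Ties and the case $N=0$ may be settled arbitrarily. The second term is a power enhancement in the sense of Fan, Liao and Yao (2015). It is negligible under $\mathcal H_0$ and takes care of large changes.

With $b=\max\{1,\overline\alpha(1+\rho)\}$, the tuning condition is

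$$k\ge(\log n)^5,\qquad v\to\infty,\qquad v\le\log n,\qquad v^{2b}\sqrt k\,(k/n)^\rho\to0.\tag{2.6}$$

Since $v$ may grow arbitrarily slowly, the last requirement is the usual bias condition for independent data.

**Theorem 1.** *Assume* **(A1)**–**(A3)** *and (2.6). Under $\mathcal H_0$,*

$$T_n\Rightarrow\sup_{0\le s\le1}|B^\circ(s)|\qquad\text{and}\qquad\sqrt{N\mathcal I(\hat\alpha)}\,(\hat\alpha-\alpha)\Rightarrow N(0,1),$$

*where $B^\circ$ is a Brownian bridge.*

If $\overline\alpha\rho\le1$, we may take $J=0$. Then $\hat\alpha=1/\bar z$ has the limit law of the reciprocal Hill estimator computed from $k$ independent Pareto exceedances.

### 2.3. Power, the change point and the choice of $k$

For a general sequence $\{\alpha_t\}$, put

$$\alpha=\frac1n\sum_{t=1}^n\alpha_t,\qquad\Delta_l=\frac1n\sum_{t\le l}(\alpha_t-\alpha),\qquad\Delta=\max_l|\Delta_l|,\qquad D=\sum_{t<n}|\alpha_{t+1}-\alpha_t|.$$

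A single change of size $\delta$ at $[n\tau]$ has $D=\delta$ and $\Delta\sim\tau(1-\tau)\delta$. Let $n\hat\tau$ maximize $|H_l|$ if the second term of (2.5) exceeds 1, and $|S_l(\hat\alpha)|$ otherwise. Fix a constant $L_0>4$.

**Theorem 2.** *Assume* **(A1)**–**(A3)** *and (2.6).*

(i) *If $\alpha_t=\alpha_0+f(t/n)/\sqrt k$ with $f$ of bounded variation, then*

$$T_n\Rightarrow\sup_{0\le s\le1}\Big|B^\circ(s)-\sqrt{\mathcal I(\alpha_0)}\Big(\int_0^sf-s\int_0^1f\Big)\Big|.$$

(ii) *If $D\le L_0\Delta$ and $\sqrt k\,\Delta\to\infty$, then $T_n\xrightarrow{P}\infty$.*

(iii) *If there is a single change at $[n\tau]$, $0<\tau<1$, and $\sqrt k\,D\to\infty$, then $\hat\tau\xrightarrow{P}\tau$.*

The next result shows that the detection rate cannot be improved. Put $\delta_n^*=n^{-\rho/(2\rho+1)}$.

**Theorem 3.** (i) *Suppose that $\delta_n/\delta_n^*\to\infty$. Take $k=[n^{2\rho/(2\rho+1)}/\omega_n]$ with $\omega_n=\min\{\delta_n/\delta_n^*,\log n\}$, and let $v\to\infty$ sufficiently slowly. Then the test has its nominal asymptotic size uniformly over the null models in $\mathcal M$. Its power tends to one uniformly over the models with $\Delta\ge\delta_n$ and $D\le L_0\Delta$.*

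(ii) *Suppose that $0<\delta_n=o(\delta_n^*)$, that $\nu<\underline\alpha$, and that $K$ and the $K_p$ are large enough. Then $\mathcal M$ contains a null model and a model with a change of size $\delta_n$ at $[n/2]$ whose total variation distance tends to zero. Both have independent observations, $m_t=0$ and $\sigma_t=1$. One may choose either the null model to be i.i.d. Pareto, or the alternative to be exactly Pareto on both sides of the change.*

Thus $n^{2\rho/(2\rho+1)}$ is the critical order of $k$, and it does not depend on the dynamics. By the last sentence of (ii), no test that keeps its level over $\mathcal M$ can improve the rate by choosing $k$ from the data, even against exact Pareto alternatives.

### 2.4. Estimation and the critical decay exponent

For estimation we fix $v=4$ and write $\hat\alpha_k$ for $\hat\alpha$. Let $\mathcal K$ be the set of powers of 2 in $[(\log n)^5,n]$, and put $\ell_n=\log\log n$. Following Lepski's method, define

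$$\hat k=\max\big\{k\in\mathcal K:\ |\hat\alpha_k-\hat\alpha_{k'}|\le A\sqrt{\ell_n/k'}\ \text{ for all }k'\in\mathcal K,\ k'\le k\big\}.$$

**Theorem 4.** *Assume* **(A1)**–**(A3)** *and $\mathcal H_0$. If $k=[n^{2\rho/(2\rho+1)}]$, then $\hat\alpha_k-\alpha=O_P(\delta_n^*)$. Moreover, there is a constant $A$, depending only on $\underline\alpha$, $\overline\alpha$ and $J$, such that for every $\rho\le(J+1)/\overline\alpha$,*

$$\hat\alpha_{\hat k}-\alpha=O_P\big((\ell_n/n)^{\rho/(2\rho+1)}\big).$$

These are the optimal rates for i.i.d. samples when $\rho$ is known (Hall and Welsh (1984)) and unknown (Carpentier and Kim (2015)), respectively.

Finally, we show that the exponent $1/\underline\alpha$ in Proposition 1(ii) is sharp. Let $1<\underline\alpha<\overline\alpha<2$ and $d>0$. Let $\mathcal S(d)$ consist of the finite moving averages $X_t=\sum_{j\ge0}c_j\xi_{t-j}$ whose innovations are i.i.d. with characteristic function $e^{-|\theta|^\alpha}$, $\alpha\in[\underline\alpha,\overline\alpha]$, and whose coefficients satisfy

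$$c_0\ge1,\qquad\sum_{j\ge0}|c_j|^\alpha\le12,\qquad|c_j|\le j^{-d}\quad(j\ge1).$$

Every marginal law in this class is exactly stable, with scale bounded above and below. The following transition is therefore caused by dependence alone.

**Theorem 5.** *If $d>1/\underline\alpha$, then Theorems 1 and 4 hold uniformly over $\mathcal S(d)$ with $\rho=J=1$. In particular, $\alpha$ can be estimated at rate $n^{-1/3}$. If $d<1/\underline\alpha$, then for every $\varepsilon>0$,*

$$\liminf_{n\to\infty}\ \inf_{\tilde\alpha}\ \sup_{\mathcal S(d)}P\big(|\tilde\alpha-\alpha|\ge n^{-\varepsilon}\big)\ge\frac12,$$

*where the infimum is over all estimators based on $X_1,\dots,X_n$.*

## 3. Remarks

As in the residual-based literature, $\alpha_t$ is the tail exponent of the innovations. For the stationary linear and stochastic volatility models above, it is also the marginal exponent. For GARCH models the marginal exponent is a different parameter, which we do not treat.

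Condition **(A1)** asks for a polynomial remainder. It therefore excludes the logarithmic second-order case allowed by Kim and Lee (2009).

Optimality here refers to rates. The variance $1/\mathcal I(\alpha)$ increases with $J$. By construction, it is the inverse efficient information for $\alpha$ in the densities proportional to $e^{-\alpha z}(1+\sum_{j=1}^J\beta_je^{-jz})$, at $\beta=0$. The constants in (2.2), (2.3) and (2.5) were chosen to keep the proofs short, and finite-sample performance has not been studied.

## 4. Proofs

Below, $n$ is large, and $C$ denotes a constant depending only on the fixed constants and on any moment order in use. We write $\mathrm E_t=\mathrm E(\cdot\mid\mathcal F_{t-1})$ and $h=k/n$.

We first record some properties of the score. The function $\psi_a(z)-z$ is a polynomial in $e^{-z}$ whose coefficients are rational in $a$ and smooth for $a>0$. Differentiating $\mu_a(\psi_a)=0$ gives

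$$\mu_a(\partial_a\psi_a)=\mu_a(z\psi_a)=\mathcal I(a).\tag{4.1}$$

By Cauchy's determinant formula, the squared distance in $L^2(\mu_a)$ from $e^{-\lambda z}$ to the span of $1,\dots,e^{-Jz}$ is

$$\frac a{a+2\lambda}\prod_{j=0}^J\Big(\frac{\lambda-j}{a+\lambda+j}\Big)^2.$$

Dividing by $\lambda^2$ and letting $\lambda\to0$ gives (2.4).

**Lemma 1.** *At most $n/r_0$ times are masked. Under* **(A2)**, *there is a function $\epsilon(R)$, independent of $n$ and $v$ and tending to zero as $R\to\infty$, such that for $R\ge v$ the event*

$$\Omega_R=\{\Gamma_t\le R\text{ whenever }q_t=1\}$$

*has probability at least $1-\epsilon(R)$.*

**Proof.** Since $\sum_{i\le n}(n/i)^{1-1/r}\le nr$, the number of masked times is at most $n\sum_{r>r_0}r^{-2}\le n/r_0$.

Choose $\nu'\in(1/\kappa,\nu)$. The expected number of observations of level $r$ is at most $Kn2^{-(r-1)\nu}$. Hence, outside an event of probability $CR^{\nu'-\nu}$, every level with $2^r>R$ contains at most $n2^{-r\nu'}$ observations.

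Suppose that this holds, that $q_t=1$, and that $|X_s|>R$ for some $1\le s<t$. If $r$ is the level of $X_s$, then $t-s>r^{-3}2^{(r-1)\nu'}$ by (2.2). Thus

$$(t-s)^{-\kappa}|X_s|\le r^{3\kappa}2^{r-(r-1)\nu'\kappa}\le C,$$

which is at most $R$ when $R$ is large. The times $s\le0$ contribute at most $\Gamma_1$ to $\Gamma_t$, and $P(\Gamma_1>R)\le KR^{-\nu}\sum_jj^{-\kappa\nu}$. □

We now localize. In Lemmas 2–4 we assume **(A1)**–**(A3)** and

$$(\log n)^5\le k\le n^{1-1/(2\rho+2)},\qquad v\le R\le\log n.$$

Put

$$\alpha^*=\max_t\alpha_t,\qquad u_*=h^{-1/\alpha^*},\qquad\gamma=\frac1{3\overline\alpha(2\rho+2)},\qquad\gamma'=\gamma\min\{1,\underline\alpha\rho\}.$$

Then $n^{3\gamma}\le u_*\le u_1$. Run the recursion (2.3) with $q_t$ replaced by the $\mathcal F_{t-1}$-measurable indicator

$$g_t=q_t\,I(\Gamma_t\le R,\ W_t\le n^\gamma,\ u_t\ge n^{2\gamma}).$$

From now on, $u_t$, $\chi_t$ and all derived statistics refer to this modified recursion. Lemma 3 shows that it agrees with the original one with high probability. Let $\pi_t=\mathrm E_t\chi_t$ and $b_t=\mathrm E_t\{\chi_t\psi_{\alpha_t}(z_t)\}$. Both vanish when $g_t=0$.

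Call a family of non-random $C^1$ functions *admissible* if $|f(z)|+|f'(z)|\le C(1+z)^C$ on $[0,\infty)$ with a common constant $C$.

**Lemma 2.** *On $\{g_t=1\}$, uniformly in $z\ge0$ and in $f$ from an admissible family,*

$$\mathrm E_t\{\chi_tI(z_t>z)\}=\pi_te^{-\alpha_tz}\{1+O(n^{-\gamma'})\},\qquad\mathrm E_t\{\chi_tf(z_t)\}=\pi_t\{\mu_{\alpha_t}(f)+O(n^{-\gamma'})\}.\tag{4.2}$$

*Moreover,*

$$\pi_t\ge(2K)^{-1}(W_tu_t)^{-\alpha^*},\qquad|b_t|\le C(W_t/u_t)^{\alpha_t(1+\rho)}.\tag{4.3}$$

**Proof.** Drop the index $t$, and let $G(x)=P(|X_t|>x\mid\mathcal F_{t-1})$. For $x\ge u$ we have $W/x\le n^{-\gamma}$ and $(x\mp m)/\sigma\ge x/(2\sigma)\ge1$. Thus **(A1)** gives

$$G(x)=(\sigma/x)^\alpha\big\{c^+(1-m/x)^{-\alpha}+c^-(1+m/x)^{-\alpha}+O((W/x)^{\alpha\rho})\big\}.\tag{4.4}$$

The expression in braces is $(c^++c^-)\{1+O(n^{-\gamma'})\}$. This proves the first assertions of (4.2) and (4.3). The second assertion of (4.2) follows from

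$$\mathrm E_t\{\chi f(z_t)\}=f(0)G(u)+\int_0^\infty f'(z)G(ue^z)\,dz.\tag{4.5}$$

Since $J+1\ge\alpha\rho$, Taylor's formula turns (4.4) into

$$G(x)=\sum_{j=0}^J\beta_jx^{-\alpha-j}+O\big((W/x)^{\alpha(1+\rho)}\big),$$

where the $\beta_j$ do not depend on $x$. Take $f=\psi_\alpha$ in (4.5). The power $x^{-\alpha-j}$ contributes a multiple of $\int_0^\infty\psi_\alpha(z)e^{-(\alpha+j)z}dz$, which is zero. Only the remainder survives, and $\psi_\alpha'$ is bounded. □

**Lemma 3.** *For every $p\ge1$,*

$$\sum_{t=1}^n\mathrm E\{g_t(u_*/u_t)^p\}\le CnR^p.\tag{4.6}$$

*Also $\mathrm EN\le Ck$. On $\Omega_R$, apart from an event of probability $O(1/n)$, we have $g_t=q_t$ for all $t$ and*

$$hl-k/r_0-\sqrt k\le N_l\le hl,\qquad1\le l\le n.\tag{4.7}$$

**Proof.** Let $V_t=(u_*/u_t)^p$. Then $V_1\le1$, and $V_t$ is bounded because $u_t\ge n^{2\gamma}/e$ always. If $g_t=0$, then $V_{t+1}=V_t$. If $g_t=1$, then

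$$\mathrm E_tV_{t+1}=V_te^{ph}\{1-(1-e^{-p})\pi_t\}\le V_t(1+2ph-\pi_t/2).$$

When $\pi_t\ge6ph$, the right side is at most $V_t(1-ph)$. When $\pi_t<6ph$, (4.3) gives $V_t\le CW_t^p$. In all cases,

$$\mathrm E_tV_{t+1}-V_t\le-ph\,g_tV_t+Ch\,g_tW_t^p.$$

Taking expectations, summing over $t$ and using **(A3)** proves (4.6).

If $u_t$ ever falls below $n^{2\gamma}$, then at the preceding step $g_tV_t\ge(n^\gamma/e)^p$. By (4.6) with $p$ large, this has probability $O(1/n)$. By **(A3)**, so does the event that $\Gamma_t\le R$ and $W_t>n^\gamma$ for some $t$. On the rest of $\Omega_R$ we have $g_t=q_t$ for all $t$.

Finally, the recursion gives

$$N_l=h\sum_{t\le l}g_t+\log u_{l+1}-\sqrt k.$$

The threshold rises only after an exceedance, so

$$0\le\log u_{l+1}\le\max\Big\{\sqrt k,\ 1+\log^+\max_{1\le t\le n}|X_t|\Big\}.$$

By **(A2)**, the second entry of the maximum has mean $O(\log n)$ and exceeds $\sqrt k$ with probability $O(1/n)$. Together with Lemma 1, this proves $\mathrm EN\le Ck$ and (4.7). □

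**Lemma 4.** *For an admissible family $\{f_t\}$,*

$$\mathrm E\max_{l\le n}\Big|\sum_{t\le l}\chi_t\{f_t(z_t)-\mu_{\alpha_t}(f_t)\}\Big|\le C(\sqrt k+kn^{-\gamma'}).\tag{4.8}$$

*If $D\le1/\log n$, then*

$$\mathrm E\sum_{t=1}^n|b_t|\le CR^{2b}kh^\rho.\tag{4.9}$$

**Proof.** By (4.2), the summands in (4.8) have conditional means $O(\pi_tn^{-\gamma'})$ and conditional second moments $O(\pi_t)$. Since $\mathrm E\sum\pi_t=\mathrm EN\le Ck$, Doob's inequality gives (4.8).

If $D\le1/\log n$, then $u_*^{-\alpha_t(1+\rho)}\le Ch^{1+\rho}$. Hence (4.3) gives

$$|b_t|\le Ch^{1+\rho}g_t\{1+W_t^b(u_*/u_t)^b\}.$$

Sum over $t$ and apply the Cauchy–Schwarz inequality, **(A3)** and (4.6) with $p=2b$. □

**Proof of Theorems 1 and 2.** Take $R=v$. By Lemmas 1 and 3, it suffices to treat the modified recursion. Moreover, $N\le k$ with probability tending to one, and

$$\max_l|N_l-hl|=o_P(k).\tag{4.10}$$

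Summation by parts then shows that, for a fixed Lipschitz function $\phi$,

$$\max_l\Big|\sum_{t\le l}(\chi_t-h)\{\phi(\alpha_t)-\phi(\alpha)\}\Big|=o_P(k)D.\tag{4.11}$$

Define $\Delta_l'$ and $\Delta'$ like $\Delta_l$ and $\Delta$, with $1/\alpha_t$ in place of $\alpha_t$. Apply (4.8) with $f_t(z)=z$ and (4.11) with $\phi(a)=1/a$. Uniformly in $l$, this gives

$$H_l=\Delta_l'+o_P\big(D+(\log n)^{-2}\big).\tag{4.12}$$

By passing to subsequences, we need only consider two cases.

*Case 1: $D\le1/\log n$.* Let $M_l=\sum_{t\le l}\{\chi_t\psi_{\alpha_t}(z_t)-b_t\}$. By (4.2), its increments have conditional variances $\pi_t\{\mathcal I(\alpha)+o(1)\}$, and their fourth moments sum to $O(k)$. By Doob's inequality and (4.10),

$$\sum_{t\le l}\pi_t=N_l+O_P(\sqrt k)=hl+o_P(k)$$

uniformly in $l$. The martingale invariance principle (Billingsley (1999), Theorem 18.2) therefore gives

$$\{k\mathcal I(\alpha)\}^{-1/2}M_{[n\cdot]}\Rightarrow B\quad\text{in }D[0,1],\tag{4.13}$$

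where $B$ is a standard Brownian motion. By (4.9) and (2.6), $\sum|b_t|=o_P(\sqrt k)$.

Uniformly in $z\ge0$ and $a\in[\underline\alpha/2,2\overline\alpha]$,

$$\psi_a(z)=\psi_{\alpha_t}(z)+(a-\alpha_t)\,\partial_a\psi_{\alpha_t}(z)+O((a-\alpha_t)^2).$$

Write $a-\alpha_t=(a-\alpha)-(\alpha_t-\alpha)$. Apply (4.8) to $\partial_a\psi_{\alpha_t}$ and, if $D>0$, to $D^{-1}(\alpha_t-\alpha)\partial_a\psi_{\alpha_t}$. With (4.1), (4.10) and (4.11), we obtain, uniformly in $l$ and $a$,

$$\begin{aligned}S_l(a)={}&M_l+k\mathcal I(\alpha)\Big\{\frac ln(a-\alpha)-\Delta_l\Big\}\\&+o_P(\sqrt k+kD)+o_P(k)|a-\alpha|+O(N)(a-\alpha)^2.\end{aligned}\tag{4.14}$$

Take $l=n$, so that $\Delta_n=0$. For every small $\varepsilon>0$, the function $S_n$ changes sign on $[\alpha-\varepsilon,\alpha+\varepsilon]$ with probability tending to one. Also $1/\bar z=\alpha+o_P(1)$ by (4.8). Hence $\hat\alpha=\alpha+o_P(1)$, and $S_n(\hat\alpha)=0$ with probability tending to one. Substitution in (4.14) gives

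$$k\mathcal I(\alpha)(\hat\alpha-\alpha)=-M_n+o_P(\sqrt k+kD),$$

and then, uniformly in $l$,

$$S_l(\hat\alpha)=M_l-\frac lnM_n-k\mathcal I(\alpha)\Delta_l+o_P(\sqrt k+kD).\tag{4.15}$$

If $D=O(k^{-1/2})$, the second term of (2.5) is $o_P(1)$ by (4.12). Theorem 1 and Theorem 2(i) now follow from (4.13). Under the hypothesis of Theorem 2(ii), the drift dominates (4.15), so $T_n\xrightarrow P\infty$.

*Case 2: $D>1/\log n$ and $D\le L_0\Delta$.* The Cauchy–Schwarz inequality and summation by parts give

$$\frac{\Delta^2}{\overline\alpha^2}\le\frac1n\sum_t\frac{(\alpha_t-\alpha)^2}{\alpha\alpha_t}=-\sum_t(\alpha_t-\alpha)(\Delta'_t-\Delta'_{t-1})\le D\Delta'.$$

Thus $\Delta'\ge D/(L_0\overline\alpha)^2$. By (4.12), the second term of (2.5) diverges in probability. This completes the proof of Theorem 2(ii).

For a single change, $|\Delta_{[ns]}|$ and $|\Delta'_{[ns]}|$ are, up to errors $o(D)$, multiples of order $D$ of the function $\min\{s(1-\tau),\tau(1-s)\}$. Its unique maximum is at $\tau$. On the event where $\hat\tau$ is computed from $H_l$, the error in (4.12) is $o_P(D)$, because $\max_l|H_l|>(\log n)^{-2}$ there. The complementary event is negligible in Case 2, and in Case 1 we use (4.15). This proves Theorem 2(iii). □

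**Proof of Theorem 3.** In (i), $\sqrt k\,\delta_n\to\infty$ and $\sqrt k\,h^\rho\le\omega_n^{-\rho-1/2}\to0$. Hence Theorems 1 and 2 apply.

For (ii) we use a two-point construction of the kind introduced by Hall and Welsh (1984). Let $P_a$ have survival function $x^{-a}$ on $[1,\infty)$. For $|a'-a|=\delta=\delta_n$, put $x_0=\delta^{-1/(a'\rho)}$ and $c=x_0^{a'-a}$, so that $c\to1$. Let $P_{a,a'}$ have survival function $x^{-a}$ on $[1,x_0]$ and $cx^{-a'}$ beyond $x_0$. For $1\le x\le x_0$,

$$|x^{-a}-cx^{-a'}|\le Cx^{-a'}\delta\log(x_0/x)\le Cx^{-a'}\delta(x_0/x)^{a'\rho}=Cx^{-a'(1+\rho)}.$$

So $P_{a,a'}$ satisfies **(A1)** with exponent $a'$. The laws $P_a$ and $P_{a,a'}$ differ only in their conditional distributions above $x_0$. Their Kullback–Leibler divergence is therefore at most

$$Cx_0^{-a}\delta^2\le C\delta^{2+1/\rho}=o(1/n).$$

Fix $\alpha\in(\underline\alpha,\overline\alpha)$ and draw the first half of the sample from $P_\alpha$. For the second half, compare either the null law $P_\alpha$ with the alternative $P_{\alpha,\alpha+\delta}$, or the null law $P_{\alpha+\delta,\alpha}$ with the alternative $P_{\alpha+\delta}$. Pinsker's inequality completes the proof. □

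**Proof of Theorem 4.** Given $\varepsilon>0$, fix $R\ge4$ with $\epsilon(R)\le\varepsilon$. For a constant $\theta>0$, let $k_*$ be the largest $k\in\mathcal K$ with $(k/n)^\rho\le\theta\sqrt{\ell_n/k}$. For $k\le k_*$, (4.9) gives

$$\frac{\mathrm E\sum_t|b_t|}{\sqrt{k\ell_n}}\le CR^{2b}\theta\,(k/k_*)^{\rho+1/2}.$$

These bounds form a geometric series over $\mathcal K$. We can thus choose $\theta$ so that, with probability at least $1-\varepsilon$, $\sum|b_t|\le\sqrt{k\ell_n}$ for all $k\le k_*$ in $\mathcal K$.

By the first part of (4.2), there are positive $s_0$ and $C_0$, depending only on $\underline\alpha$, $\overline\alpha$ and $J$, such that for large $n$

$$\mathrm E_t\{\chi_t\psi_\alpha(z_t)^2e^{s_0|\psi_\alpha(z_t)|}\}\le C_0\pi_t.$$

Since $e^x\le1+x+x^2e^{|x|}$, it follows that for $|s|\le s_0$,

$$\mathrm E_t\exp\{s\chi_t\psi_\alpha(z_t)-C_0s^2\chi_t\}\le1+|sb_t|.$$

Therefore $\exp\{sS_l(\alpha)-C_0s^2N_l-|s|\sum_{t\le l}|b_t|\}$ is a supermartingale. Taking $s=\pm\sqrt{\ell_n/k}$ gives

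$$P\Big(|S_n(\alpha)|>(C_0+2)\sqrt{k\ell_n}+\sum|b_t|,\ N\le k\Big)\le2(\log n)^{-2}.$$

There are $O(\log n)$ values of $k$. Take a union bound in this inequality, in Lemma 3 and, after Markov's inequality, in (4.8). With probability at least $1-2\varepsilon-o(1)$, the following then hold simultaneously for all $k\le k_*$ in $\mathcal K$: the two recursions agree, $k/3\le N\le k$, and

$$|S_n(\alpha)|\le(C_0+3)\sqrt{k\ell_n},\qquad1/\bar z=\alpha+o(1),\qquad S_n'(\alpha)/N=\mathcal I(\alpha)+o(1).$$

Since $|S_n''|\le CN$ near $\alpha$, the slope of $S_n$ is at least $N\mathcal I(\alpha)/2$ on a fixed neighbourhood of $\alpha$. Hence $\hat\alpha_k$ is the unique zero in that neighbourhood, and

$$|\hat\alpha_k-\alpha|\le\frac{6|S_n(\alpha)|}{k\mathcal I(\alpha)}\le A_0\sqrt{\ell_n/k},\qquad A_0=\frac{6(C_0+3)}{\mathcal I(\overline\alpha)}.\tag{4.16}$$

With $A=2A_0$ we obtain $\hat k\ge k_*$, and so $|\hat\alpha_{\hat k}-\alpha|\le3A_0\sqrt{\ell_n/k_*}$. This is the stated adaptive rate.

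For the single value $k=[n^{2\rho/(2\rho+1)}]$, (4.2) and (4.9) give $\mathrm E|S_n(\alpha)|=O(\sqrt k)$. The first inequality in (4.16) holds for the same reasons as above, and proves the remaining assertion. □

**Proof of Proposition 1.** In (i), take $\kappa\in(1/\nu,d-1)$. Then $W_t\le CY_t(1+\Gamma_t)$, which gives **(A3)**.

In (ii), choose $\nu$ with $1/d<\nu<\min\{\underline\alpha,2\}$, taking $\nu<1$ if $d>1$. Choose $\kappa\in(1/\nu,d)$. Condition **(A2)** follows from subadditivity if $\nu<1$, and from the von Bahr–Esseen inequality if $\nu>1$. Since $\sigma_t=c_{t,0}$, it remains to bound $m_t=\sum_{j\ge1}c_{t,j}\xi_{t-j}$.

Fix $t$, $p\ge2$ and $z\ge1$. Put $\eta_j=\xi_{t-j}$ and $Z_j=|\eta_j|/j^\kappa$, and call $j\ge1$ *large* if $Z_j>z$. We have $\sum_jP(Z_j>z)\le Cz^{-\nu}$. By independence, the probability of more than $p/\nu$ large indices is at most $Cz^{-p}$.

For $j\ge0$, let $j'=\max\{j,1\}$ and

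$$\Lambda_j=\sum_{i\ge1}c_{t-j,i}\,\eta_{j+i}I(Z_{j+i}\le z).$$

Because $\kappa<d$,

$$|c_{t-j,i}|(i+j)^\kappa\le Cj'^\kappa.\tag{4.17}$$

So the summands of $\Lambda_j$ are bounded by $B_j=Czj'^\kappa\ge1$, and their absolute $\nu$th moments have a bounded sum. Rosenthal's inequality yields

$$\mathrm E|\Lambda_j-\mathrm E\Lambda_j|^p\le C\big(B_j^{p-\nu}+B_j^{(2-\nu)p/2}\big)\le CB_j^{p-\nu}.$$

If $\nu<1$, then $|\mathrm E\Lambda_j|\le CB_j^{1-\nu}$. If $\nu>1$, the centering gives $|\mathrm E\Lambda_j|\le C\sum_ii^{-d-\kappa(\nu-1)}\le C$. Consequently,

$$P(|\Lambda_j|>Cz^2j'^\kappa)\le Cz^{-p}j'^{-\kappa\nu},$$

and these bounds are summable in $j$.

Outside an event of probability $Cz^{-p}$, there are thus at most $p/\nu$ large indices, and $|\Lambda_j|\le Cz^2j'^\kappa$ for all $j$. Suppose also that $\Gamma_t\le R$. The identity

$$c_{t-j,0}\eta_j=X_{t-j}-\Lambda_j-\sum_{l>j,\ l\text{ large}}c_{t-j,l-j}\eta_l$$

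and (4.17) give

$$Z_j\le C\Big(R+z^2+\sum_{l>j,\ l\text{ large}}Z_l\Big).$$

Induction downward through the boundedly many large indices shows that $Z_j\le C(R+z^2)$ for each of them. Since $m_t=\Lambda_0+\sum_{l\text{ large}}c_{t,l}\eta_l$, we conclude that

$$P(|m_t|>CRz^2,\ \Gamma_t\le R)\le Cz^{-p}.$$

As $p$ is arbitrary, **(A3)** follows. □

**Proof of Theorem 5.** The stable innovations satisfy

$$P(\xi>x)=\frac1\pi\,\mathrm{Im}\int_0^\infty(1-e^{-\theta^\alpha})e^{\mathrm i\theta x}\,\frac{d\theta}\theta.$$

Rotate the contour to $\arg\theta=\pi/4$, and use $|1-e^{-w}-w|\le|w|^2/2$ for $\mathrm{Re}\,w\ge0$. This gives

$$P(\xi>x)=\pi^{-1}\Gamma(\alpha)\sin(\pi\alpha/2)x^{-\alpha}+O(x^{-2\alpha})$$

uniformly in $\alpha$, where $\Gamma(\cdot)$ is the gamma function. Hence **(A1)** holds with $\rho=1$, and the first assertion follows from Proposition 1(ii).

Now let $d<1/\underline\alpha$. The argument uses the fact that limits of linear processes need not be ergodic, which was observed by Bickel and Bühlmann (1996).

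*Step 1: two close i.i.d. laws.* Fix an integer $p>1/\varepsilon$. Put $\delta=n^{-\varepsilon}$, $a_0=\underline\alpha$ and $a_i=a_0+2^i\delta$ for $1\le i\le p$. For large $n$, all $a_i$ are smaller than $\overline\alpha$ and $1/d$. The Lagrange weights

$$\lambda_i=\prod_{1\le j\le p,\ j\ne i}(1-2^{i-j})^{-1}$$

satisfy $Q(0)=\sum_i\lambda_iQ(2^i\delta)$ for every polynomial $Q$ of degree less than $p$. Also $\lambda_1\ge1$ and

$$\sum_i|\lambda_i|\le\prod_{j\ge1}(1-2^{-j})^{-1}\sum_{i\ge1}\prod_{1\le j<i}(2^j-1)^{-1}<8.5.$$

Let $U_1,\dots,U_p$ be independent, with $U_i$ uniform on $[2^{-i},2^{1-i}]$. Define weight vectors, indexed by $0,\dots,p$, by

$$w^A=(1,\lambda_1^-+U_1,\dots,\lambda_p^-+U_p),\qquad w^B=(0,\lambda_1^++U_1,\dots,\lambda_p^++U_p),$$

where $\lambda^\pm$ denote positive and negative parts. Each vector has sum less than $11.5$. Let $\mathbb P_w$ be the law of $n$ i.i.d. variables with characteristic function $\exp(-\sum_iw_i|\theta|^{a_i})$.

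The exponents for $w^A$ and $w^B$ differ by $|\theta|^{a_0}-\sum_i\lambda_i|\theta|^{a_i}$. By Taylor's formula in the power, this difference and its $\theta$-derivative are bounded by $C\delta^p(1+|\theta|^3)$. Both exponents are at least $|\theta|-1$. So the difference $\varphi$ of the two characteristic functions satisfies $\|\varphi\|_2+\|\varphi'\|_2\le C\delta^p$.

By the Cauchy–Schwarz inequality and Plancherel's identity, the two densities differ by at most $C\delta^p$ in $L^1$. Hence, uniformly in $U$,

$$\|\mathbb P_{w^A}-\mathbb P_{w^B}\|_{TV}\le Cn\delta^p\to0.\tag{4.18}$$

*Step 2: approximation by moving averages.* Fix $n$ and a value $w$ of $w^A$ or $w^B$. Let $i_0=0$ or $i_0=1$, respectively, and put $\alpha=a_{i_0}$. For $i>i_0$, let the $\zeta_i$ be independent positive variables with $\mathrm Ee^{-s\zeta_i}=\exp(-s^{\alpha/a_i})$. Put $\zeta_i=1$ for $i\le i_0$. With $w\zeta$ denoting the coordinatewise product, the mixture $\mathbb Q_w=\mathrm E_\zeta\mathbb P_{w\zeta}$ has characteristic function

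$$\exp\Big\{-\sum_{i\ge i_0}\Big(w_i\sum_{t=1}^n|\theta_t|^{a_i}\Big)^{\alpha/a_i}\Big\}.\tag{4.19}$$

We claim that $\mathbb Q_w$ is a total variation limit of laws of $(X_1,\dots,X_n)$ from $\mathcal S(d)$ with exponent $\alpha$.

For $i>i_0$, take i.i.d. symmetric $a_i$-stable variables $Y_{i,j}$, $j\ge1$, scaled so that $\mathrm E|Y_{i,j}|^\alpha=w_i^{\alpha/a_i}$. Then $\mathrm E|\sum_t\theta_tY_{i,t}|^\alpha$ is the $i$th term of the sum in (4.19). Let $Y^x_{i,j}$ be $Y_{i,j}$ clipped to $[-x,x]$. For an integer $L>n$, put

$$c_0=w_{i_0}^{1/\alpha},\qquad c_{2iL+j}=L^{-1/\alpha}Y^x_{i,j}\quad(i_0<i\le p,\ 1\le j\le L),$$

and let all other coefficients vanish. For these coefficients, the characteristic function of $(X_1,\dots,X_n)$ is $\exp(-\sum_s|\sum_t\theta_tc_{t-s}|^\alpha)$. As $L\to\infty$, for almost every realization of $Y$,

$$\sum_s\Big|\sum_t\theta_tc_{t-s}\Big|^\alpha\to w_{i_0}\sum_t|\theta_t|^\alpha+\sum_{i>i_0}\mathrm E\Big|\sum_t\theta_tY^x_{i,t}\Big|^\alpha.$$

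This follows from the ergodic theorem for rational $\theta$, and by equicontinuity for all $\theta$.

Fix such a realization. For large $L$ we have $\sum|c_j|^\alpha\le12$, because $\sum_{i\ge i_0}w_i^{\alpha/a_i}<12$ when $n$ is large. We also have $|c_j|\le j^{-d}$ for $j\ge1$, because $d<1/\alpha$ implies $xL^{-1/\alpha}\le\{(2p+1)L\}^{-d}$. Thus these processes belong to $\mathcal S(d)$.

Letting $L\to\infty$ and then $x\to\infty$ gives (4.19). All the characteristic functions involved are bounded by $\exp(-\sum_t|\theta_t|^\alpha)$. Hence the densities converge pointwise, and Scheffé's lemma proves the claim.

*Step 3: conclusion.* As $n\to\infty$, each $\zeta_i\to1$ in probability. Under either prior, $(w_1,\dots,w_p)$ has a density that does not depend on $n$. Therefore the law of $w\zeta$ converges to that of $w$ in total variation. Together with (4.18), this gives

$$\|\mathrm E_U\mathbb Q_{w^A}-\mathrm E_U\mathbb Q_{w^B}\|_{TV}\to0.$$

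Suppose that an estimator errs by $\delta$ or more with probability at most $\eta$ throughout $\mathcal S(d)$. By Step 2, the same bound holds under the two mixtures, with targets $a_0$ and $a_0+2\delta$, respectively. No estimate lies at distance less than $\delta$ from both targets. Hence $2\eta\ge1-o(1)$. □
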